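\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\F{{\mathbb F_3}}
\newcommand\Lie{{\mathcal L}}
\newcommand\fL{{\mathfrak L}}
\newcommand\fK{{\mathfrak K}}
\newcommand\bz{{\mathbf 0}}
\newcommand\bo{{\mathbf 1}}
\newcommand\bt{{\mathbf 2}}
\DeclareMathOperator\stab{Stab}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\ad{ad}

\begin{document}
\title{The Lie Algebra of the Gupta-Sidki Group, by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Bartholdi's description of
  the Lie algebra of the Gupta-Sidki $3$-group, including its cube map
  and its finite quotients (Theorem~\ref{thm:main}). The group acts on
  a ring of polynomial functions. If the variables are weighted by the
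  Pell numbers, taking leading terms maps the Lie algebra of the group
  onto an algebra of derivations, and a count shows that this map is
  injective.

  We then write the Hilbert-Poincar\'e series as a product. It follows
  that the group has unbounded width, and that its Lie algebra has
  Gelfand-Kirillov dimension $\log3/\log(1+\sqrt2)$
  (Corollary~\ref{cor:growth}).
\end{abstract}
\maketitle

\section{Introduction}
This note is concerned with the infinite torsion $3$-group $\Gamma$ of
Narain Gupta and Said Sidki~\cite{GS}. Ana Cristina Vieira~\cite{V}
found the first terms of its lower central series. Laurent
Bartholdi~\cite[Theorem~3.8]{B05} then determined the whole associated
Lie algebra, and concluded that $\Gamma$ has unbounded width,
answering a question of Sidki. We shall give a simpler proof of his
theorem, stated below as Theorem~\ref{thm:main}, and deduce its
numerical consequences in Corollaries~\ref{cor:growth}
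and~\ref{cor:coeff}. The results of~\cite{B05} on other groups are not
considered here.

The closest earlier work is Bartholdi's later paper~\cite{B15}. It
attaches self-similar Lie algebras of derivations to self-similar
groups, and compares them with the algebras coming from central
series. The algebra $\fL$ of Subsection~\ref{subs:der}, with its
recursive definition, grading and branching, is his; it is related to
examples of Victor Petrogradsky~\cite{P} and of Ivan Shestakov and
Efim Zelmanov~\cite{SZ}. In~\cite{B15}, however, the identification of
$\fL$ with the Lie algebra of $\Gamma$ is deduced from~\cite{B05}. Our
contribution is to prove it directly, so that the theorem
of~\cite{B05} follows.

The other ingredients are classical. Writing tree automorphisms as
sequences of polynomials, filtered by a weighted degree, goes back to
Lev Kaloujnine~\cite{K}, and the passage from filtered operators to
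Lie algebras is standard~\cite{L}. The branching argument of
Section~\ref{sec:branch} is well known; compare~\cite{FZ}. The order
of the congruence quotients, due to Sidki~\cite{S}, and the congruence
subgroup property~\cite{G} explain why a count should succeed. We
assume none of these results.

\subsection{Philosophy}
The hard part in computing a lower central series is to show that
given elements lie no deeper than expected, and are independent. The
proof in~\cite{B05} works with branch portraits in the completion of
$\Gamma$. It computes commutators up to terms of greater degree while
these degrees are themselves being determined, and it omits the
verification of the cube map.

We replace this by two estimates. A representation by derivations
shows that the Lie algebra of the $n$th congruence quotient has at
least $3^{2\cdot3^{n-2}+1}$ elements. A single commutator identity in
$\Gamma$ shows that it has at most that many. The representation is
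therefore faithful, and all brackets and cubes can be computed among
derivations, where the formulas are exact.

\subsection{Notation}
Our conventions are $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$ in groups,
and $[Y,Z]=YZ-ZY$ for operators. The cyclic group of order $3$ is
$C_3$, and power series are in the variable $\hbar$. The \emph{Pell
numbers} and their partial sums are
\[\alpha_1=1,\quad\alpha_2=2,\quad
  \alpha_{i+2}=2\alpha_{i+1}+\alpha_i,\qquad
  \beta_n=\alpha_1+\dots+\alpha_n.\]

\subsection{$N$-series}
A descending series of subgroups $G=H_1\ge H_2\ge\cdots$ is an
\emph{$N$-series} if $[H_d,H_e]\le H_{d+e}$, and an
\emph{$N_3$-series} if moreover $g^3\in H_{3d}$ for all $g\in H_d$.
Commutation makes $\bigoplus H_d/H_{d+1}$ a graded Lie ring. For an
$N_3$-series it is a restricted Lie algebra over $\F$, whose cube map
is induced by $g\mapsto g^3$.

We write $\Lie(G)=\bigoplus\Lie_d(G)$ for the Lie ring of the lower
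central series $\{\gamma_d(G)\}$; it is generated by $\Lie_1(G)$. The
\emph{dimension series} is the fastest descending $N_3$-series, and
its Lie algebra is written $\Lie_\F(G)$. The group $G$ has
\emph{finite width} if the ranks of the $\Lie_d(G)$ are bounded.

We shall obtain $N_3$-series from the two algebras
\[F=\F[x_1,x_2,\dots]/(x_i^3-x_i),\qquad
  R=\F[x_1,x_2,\dots]/(x_i^3).\]
In both, the monomials with exponents at most $2$ form a basis. Give
each $x_i$ a positive integer weight $w_i$, and let $F_k\subset F$ be
spanned by the monomials of weight at most $k$, so $F_k=0$ for $k<0$.
Replacing $x_i^3$ by $x_i$ lowers the weight, so
$F_kF_l\subseteq F_{k+l}$ and $\bigoplus F_k/F_{k-1}=R$.

Let $G$ be a group of automorphisms of the algebra $F$, and set for
$d\ge1$
\[H_d=\{g\in G\mid (g-1)F_k\subseteq F_{k-d}\text{ for all }k\}.\]
For $g\in H_d$, the operator $g-1$ induces an operator $\sigma_d(g)$
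on $R$, homogeneous and lowering weights by $d$. We call it the
\emph{symbol of $g$ in degree $d$}.

\begin{lem}\label{lem:filter}
  \begin{enumerate}
  \item We have $g\in H_d$ if and only if $gx_i-x_i\in F_{w_i-d}$ for
    all $i$. In that case $\sigma_d(g)$ is the derivation of $R$
    sending $x_i$ to the part of weight $w_i-d$ of $gx_i-x_i$.
  \item The $H_d$ are subgroups, and form an $N_3$-series of $H_1$.
    The map $\sigma_d\colon H_d\to(\Der R,+)$ is a homomorphism with
    kernel $H_{d+1}$, and for $g\in H_d$, $h\in H_e$ we have
    \[\sigma_{d+e}([g,h])=[\sigma_d(g),\sigma_e(h)],\qquad
      \sigma_{3d}(g^3)=\sigma_d(g)^3.\]
  \end{enumerate}
\end{lem}
\begin{proof}
  The operator $D=g-1$ satisfies
  $D(f_1f_2)=(Df_1)f_2+f_1(Df_2)+(Df_1)(Df_2)$. Induction on the
  number of factors of a monomial gives the criterion in (1). The last
  term drops in weight by $2d>d$, so the symbol is a derivation.

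  If $g\in H_d$ then $g^{-1}=\sum_{j\ge0}(1-g)^j$, a finite sum on
  each $F_k$, so $g^{-1}\in H_d$. Elements of $H_1$ induce the
  identity on $R$. Now (2) is read off from
  \begin{gather*}
    gh-1=(g-1)+(h-1)+(g-1)(h-1),\\
    [g,h]-1=g^{-1}h^{-1}[g-1,h-1],\qquad g^3-1=(g-1)^3.\qedhere
  \end{gather*}
\end{proof}

\section{The Gupta-Sidki group}\label{sec:branch}
Identify the alphabet $\Sigma=\{1,2,3\}$ with $\F$. Automorphisms of
the tree $\Sigma^*$ act on the right, and $(g_1,g_2,g_3)$ is the
automorphism $i\omega\mapsto i\,\omega^{g_i}$. The group $\Gamma$ is
generated by the automorphism $a$ that adds $1$ to the first letter,
and by $t=(a,a^{-1},t)$. We have $a^3=t^3=1$ and
$(g_1,g_2,g_3)^a=(g_3,g_1,g_2)$. Put
\[c=[a,t]=(t^{-1}a,\,a,\,at),\qquad u=[a,c].\]

We abbreviate $\gamma_k=\gamma_k(\Gamma)$, and let $\stab(n)$ be the
subgroup of $\Gamma$ fixing all words of length $n$. For a subgroup
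$H$, the group of all $(h_1,h_2,h_3)$ with $h_i\in H$ is written
$H^{\times3}$, and $H^{\times3^j}$ is obtained by iteration.

\begin{lem}\label{lem:branch}
  We have $\gamma_k^{\times3}\le\gamma_{k+1}$ for all $k\ge2$. For
  $n\ge2$, the group $M_n=\gamma_3^{\times3^{n-2}}$ is contained in
  $\gamma_{n+1}$, and has index at most $3^{2\cdot3^{n-2}+1}$ in
  $\Gamma$.
\end{lem}
\begin{proof}
  Set $J_k=\{g\in\Gamma\mid(1,g,1)\in\gamma_{k+1}\}$. Since
  $t^a=(t,a,a^{-1})$ and $t^{a^2}=(a^{-1},t,a)$, every element of
  $\Gamma$ is the middle coordinate of an element of $\stab(1)$. Hence
  $J_k$ is normal and $[J_k,\Gamma]\le J_{k+1}$. From
  $t^{a^2}t^a=(a^{-1}t,ta,1)$ we get
  \[[c,\,t^{a^2}t^a]=(1,[a,ta],1)=(1,c^a,1).\]
  Thus $J_2$ contains the normal closure $\gamma_2$ of $c$, and
  $J_k\ge\gamma_k$ by induction. Conjugating by $a$ gives the first
  claim, and iterating it gives $M_n\le\gamma_{n+1}$.

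  Modulo the normal subgroup $\gamma_2^{\times3}$, the elements
  $t,t^a,t^{a^2}$ commute. So $\Gamma/\gamma_2^{\times3}$ is a
  quotient of $C_3\wr C_3$, whose lower central factors have orders
  $9,3,3$. Therefore $[\Gamma:\gamma_2]\le9$,
  $[\gamma_2:\gamma_2^{\times3}]\le9$ and $[\gamma_2:\gamma_3]\le3$.
  The chain
  $\Gamma\ge\gamma_2\ge\gamma_2^{\times3}\ge\dots\ge
  \gamma_2^{\times3^{n-2}}\ge M_n$ then gives
  \[\log_3[\Gamma:M_n]\le2+2\sum_{j=0}^{n-3}3^j+3^{n-2}
    =2\cdot3^{n-2}+1.\qedhere\]
\end{proof}

Following~\cite{B05}, we define three maps from $\gamma_2$ to itself:
\[\bz(g)=(g,1,1),\qquad\bo(g)=[a,\bz(g)],\qquad\bt(g)=[a,\bo(g)].\]
For a word $X=X_1\dots X_m$ over $\{\bz,\bo,\bt\}$, of length
$|X|=m\ge0$, we put $X(g)=X_1(\cdots X_m(g)\cdots)$. In numerical
formulas the letters stand for $0,1,2$.

\section{Lie algebras}
We can now state the theorem. An element of
$\gamma_d\setminus\gamma_{d+1}$ is said to have degree $d$, and is
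identified with its class in $\Lie_d(\Gamma)$.

\begin{thm}[Bartholdi]\label{thm:main}
  \begin{enumerate}
  \item $\Lie(\Gamma)$ is a Lie algebra over $\F$. It has a basis
    consisting of $a$ and $t$, of degree $1$, and of all $X(c)$ and
    $X(u)$, of degrees
    \begin{align*}
      \deg X_1\dots X_m(c)&=1+\sum_{i=1}^mX_i\alpha_i+\alpha_{m+1},\\
      \deg X_1\dots X_m(u)&=1+\sum_{i=1}^mX_i\alpha_i+2\alpha_{m+1}.
    \end{align*}
  \item Extend $\bz,\bo,\bt$ linearly to the span of the $X(c)$ and
    $X(u)$. The brackets with the generators are given by $[a,t]=c$,
    $[a,c]=u$,
    \begin{equation}\label{eq:start}
      [a,u]=0,\qquad[t,c]=\bz(c),\qquad[t,u]=\bo(c),
    \end{equation}
    and, for $y$ in that span,
    \begin{equation}\label{eq:rules}
      \begin{aligned}{}
        [a,\bz(y)]&=\bo(y),&\qquad[t,\bz(y)]&=0,\\
        [a,\bo(y)]&=\bt(y),&[t,\bo(y)]&=-\bz([a,y]),\\
        [a,\bt(y)]&=0,&[t,\bt(y)]&=\bo([a,y])+\bz([t,y]).
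      \end{aligned}
    \end{equation}
  \item The dimension series of $\Gamma$ equals its lower central
    series, so $\Lie_\F(\Gamma)=\Lie(\Gamma)$. The cube of
    $\bt^m(c)$ is $\bt^m\bz\bz(c)+\bt^m\bo(u)$ for all $m\ge0$, and
    the other basis elements have cube $0$.
  \item For $n\ge2$, the algebra
    $\Lie(\Gamma/\stab(n))=\Lie_\F(\Gamma/\stab(n))$ has as a basis
    the images of $a$, $t$, the $X(c)$ with $|X|\le n-2$ and the
    $X(u)$ with $|X|\le n-3$. The other basis elements map to $0$.
  \end{enumerate}
\end{thm}

In~\cite{B05} these formulas are displayed as a ``Lie graph'', with an
arrow labeled $\lambda s$ from $y$ to $z$ when $z$ has coefficient
$\lambda$ in $[s,y]$. We first check them in an algebra of
derivations, and then transport them to $\Gamma$.

\subsection{An algebra of derivations}\label{subs:der}
Write $\partial_i=\partial/\partial x_i$, and consider the derivations
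\[A=\partial_1,\qquad
  T=\sum_{i\ge1}(-x_1^2)\cdots(-x_{i-1}^2)\,x_i\,\partial_{i+1}\]
of $R$. Let $\fL$ be the Lie algebra they generate, and put $C=[A,T]$
and $U=[A,C]$. The subalgebra $R_n$ generated by $x_1,\dots,x_n$ is
preserved by $\fL$.

A superscript $+$ will mean that all indices of variables are raised
by $1$. In particular, for $Y\in\Der R$, the derivation $Y^+$ kills
$x_1$ and sends $x_{i+1}$ to $(Yx_i)^+$. It commutes with $\partial_1$
and with multiplication by $x_1$, so for $f,h\in R_1$ we have
\begin{equation}\label{eq:shift}
  [A,fY^+]=(\partial_1f)Y^+,\quad[fY^+,hZ^+]=fh\,[Y,Z]^+,\quad
  (fY^+)^3=f^3(Y^3)^+.
\end{equation}
Define
\[\bz(Y)=-x_1^2Y^+,\qquad\bo(Y)=x_1Y^+,\qquad\bt(Y)=Y^+,\]
so that $T=\bo(A)+\bz(T)$.

\begin{lem}\label{lem:der}
  With $A,T,C,U$ in place of $a,t,c,u$, the formulas~\eqref{eq:start}
  hold, and the formulas~\eqref{eq:rules} hold for every $y\in\Der R$.
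  The derivations $A$, $T$, $X(C)$, $X(U)$ form a basis of $\fL$.

  For $n\ge2$, the $X(C)$ with $|X|>n-2$ and the $X(U)$ with $|X|>n-3$
  vanish on $R_n$. The remaining $2\cdot3^{n-2}+1$ basis elements have
  linearly independent restrictions to $R_n$.
\end{lem}
\begin{proof}
  Formulas~\eqref{eq:rules} follow at once from~\eqref{eq:shift} and
  $T=x_1A^+-x_1^2T^+$. They give
  \[C=\bt(A)+\bo(T),\qquad U=\bt(T),\]
  and then $[A,U]=0$, $[T,C]=-2\cdot\bz(C)=\bz(C)$ and $[T,U]=\bo(C)$.

  Let $\fK$ be the smallest subspace containing $C$ and stable under
  $\ad A$ and $\ad T$; then $\fL$ is spanned by $A$, $T$ and $\fK$.
  The span of the $X(C)$ and $X(U)$ is stable, by the formulas and
  induction on $|X|$, so it contains $\fK$. For the reverse inclusion,
  consider the subspace $I=\{Y\in\Der R\mid\bz(Y)\in\fK\}$, which
  contains $C$. If $Y\in I$, then applying $\ad A$ shows that $\bo(Y)$
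  and $\bt(Y)$ lie in $\fK$. The identities
  \[\bz([A,Y])=-[T,\bo(Y)],\qquad\bz([T,Y])=[T,\bt(Y)]-\bo([A,Y])\]
  then show in turn that $[A,Y]$ and $[T,Y]$ lie in $I$. Hence
  $\fK\subseteq I$. So $\fK$ is stable under $\bz,\bo,\bt$, and
  contains all $X(C)$ and $X(U)$.

  Call the least $i$ with $Yx_i\ne0$ the \emph{level} of $Y$, and call
  that $Yx_i$ its \emph{leading coefficient}. For $|X|=m$ and
  $\mu_X=x_1^{2-X_1}\cdots x_m^{2-X_m}$ we have
  \[\begin{array}{c|cccc}
    &A&T&X(C)&X(U)\\ \hline
    \text{level}&1&2&m+2&m+3\\
    \text{leading coefficient}&1&x_1&\pm\mu_X&\pm\mu_Xx_{m+2}
  \end{array}\]
  The elements of level greater than $n$ vanish on $R_n$. Within each
  level the leading coefficients are, up to sign, distinct monomials.
  Evaluating a linear relation on $x_1,\dots,x_n$ in turn therefore
  shows that the elements of level at most $n$ are independent on
  $R_n$. There are $2+\frac12(3^{n-1}-1)+\frac12(3^{n-2}-1)
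  =2\cdot3^{n-2}+1$ of them.
\end{proof}

\subsection{The symbols of $\Gamma$}
View $F$ as the algebra of $\F$-valued functions on infinite words
that depend on finitely many letters, $x_i$ being the $i$th letter.
Then $\Gamma$ acts on $F$ faithfully, on the left, by
$(gf)(\omega)=f(\omega^g)$.

Call a sequence of integer weights \emph{admissible} if $0<w_1<w_2$
and $w_{i+2}=2w_{i+1}+w_i$. If $(w_1,w_2,\dots)$ is admissible, so is
$(w_2,w_3,\dots)$. By induction on $i\ge1$ we have
\begin{equation}\label{eq:pell}
  w_{i+1}-w_i-2(w_1+\dots+w_{i-1})=w_2-w_1.
\end{equation}

\begin{lem}\label{lem:symbols}
  For admissible weights, $a$ has symbol $A$ in degree $w_1$, and $t$
  has symbol $T$ in degree $w_2-w_1$. If $|X|=m$, then $X(c)$ has
  symbol $X(C)$ in degree
  \[d=w_2-w_1+\sum_{i=1}^mX_iw_i+w_{m+1},\]
  and $X(u)$ has symbol $X(U)$ in degree $d+w_{m+1}$.
\end{lem}
\begin{proof}
  The element $a$ sends $x_1$ to $x_1+1$ and fixes the other
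  variables. The element $t$ adds the first non-zero letter of a word
  to the next letter, so it fixes $x_1$ and
  \[tx_{i+1}-x_{i+1}=(1-x_1^2)\cdots(1-x_{i-1}^2)\,x_i.\]
  The term of highest weight on the right is $Tx_{i+1}$, and its
  weight is $w_{i+1}-(w_2-w_1)$ by~\eqref{eq:pell}.
  Lemma~\ref{lem:filter} now gives the claims for $a$ and $t$, and
  hence for the commutators $c$ and $u$. This settles $m=0$.

  For $m\ge1$, let $g$ be $X_2\dots X_m(c)$ or $X_2\dots X_m(u)$. By
  induction it has the stated symbol $Y$, in the stated degree $e$,
  for the weights $(w_2,w_3,\dots)$. The indicator function of $x_1=1$
  is $-x_1^2-x_1$, so $\bz(g)$ fixes $x_1$ and
  \[\bz(g)x_{i+1}-x_{i+1}=(-x_1^2-x_1)\,(gx_i-x_i)^+.\]
  Thus, for the weights $(w_1,w_2,\dots)$, the element $\bz(g)$ has
  symbol $\bz(Y)$ in degree $e-2w_1$. This is the stated degree, and
  in particular is positive, because $w_3-w_2-2w_1=w_2-w_1$. Taking
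  the commutator with $a$ once or twice gives the symbols $\bo(Y)$ and
  $\bt(Y)$, and adds $w_1$ to the degree each time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $G=\Gamma$ and $w_i=\alpha_i$. Then $a,t\in H_1$, so $\{H_d\}$
  is an $N_3$-series of $\Gamma$, and $\gamma_d\le H_d$. The symbols
  define a homomorphism of Lie rings
  $\sigma\colon\Lie(\Gamma)\to\Der R$. It sends $a,t$ to $A,T$, so its
  image is $\fL$.

  Fix $n\ge2$. An element of $\stab(n)$ fixes $x_1,\dots,x_n$, so its
  symbol vanishes on $R_n$. Hence $\sigma$ induces a surjection
  \[\sigma^{(n)}\colon\Lie(\Gamma/\stab(n))\longrightarrow\fL|_{R_n}.\]
  Next, $\gamma_3\le H_3$ fixes $x_1$ and $x_2$, whose weights are
  less than $3$. So $\gamma_3\le\stab(2)$, and $M_n\le\stab(n)$.
  Lemmas~\ref{lem:der} and~\ref{lem:branch} now give
  \[3^{2\cdot3^{n-2}+1}=\#\fL|_{R_n}\le\#\Lie(\Gamma/\stab(n))
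    \le[\Gamma:\stab(n)]\le[\Gamma:M_n]\le3^{2\cdot3^{n-2}+1}.\]
  Equality holds throughout. Therefore $\sigma^{(n)}$ is bijective,
  and $\stab(n)=M_n\le\gamma_{n+1}$. By this last inclusion,
  $\Lie(\Gamma)$ and $\Lie(\Gamma/\stab(n))$ agree in degrees up to
  $n$. Since $n$ is arbitrary, $\sigma$ is an isomorphism onto $\fL$.

  Injectivity of $\sigma$ means that
  $\gamma_d\cap H_{d+1}=\gamma_{d+1}$, so $H_d=\gamma_d$ for all $d$
  by induction. By Lemma~\ref{lem:symbols}, the elements $X(c)$ and
  $X(u)$ then have the stated degrees, and $\sigma$ sends them to
  $X(C)$ and $X(U)$. Parts (1) and (2) follow from
  Lemma~\ref{lem:der}.

  The lower central series, being equal to $\{H_d\}$, is an
  $N_3$-series. It is therefore the dimension series, and the same
  holds in every quotient of $\Gamma$. Part (4) follows from the
  bijectivity of $\sigma^{(n)}$ and Lemma~\ref{lem:der}.

  Finally, $\sigma$ preserves cubes by Lemma~\ref{lem:filter}. In
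  particular $A^3=T^3=0$. By~\eqref{eq:shift} we have
  $\bz(Y)^3=\bo(Y)^3=0$ and $\bt(Y)^3=\bt(Y^3)$, so $U^3=0$ and only
  $C^3$ remains to be found. In characteristic $3$ one has
  $(Y+Z)^3=Y^3+Z^3+[Y,[Y,Z]]+[Z,[Z,Y]]$. For $C=A^++x_1T^+$ this gives
  \[C^3=x_1[A,C]^+-x_1^2[T,C]^+=\bo(U)+\bz\bz(C),\]
  which proves (3).
\end{proof}

\subsection{Growth}
Put $\ell_d=\dim\Lie_d(\Gamma)$. Write the Hilbert-Poincar\'e series
$\sum\ell_d\hbar^d$ as $\hbar+Q_\infty$, and that of
$\Lie(\Gamma/\stab(n))$ as $\hbar+Q_n$. Set
\[P_j=\prod_{i=1}^j(1+\hbar^{\alpha_i}+\hbar^{2\alpha_i}).\]
By~\eqref{eq:pell}, $P_j$ has degree $\alpha_{j+1}+\alpha_j-1$ for
$j\ge1$.

\begin{cor}\label{cor:growth}
  We have $Q_\infty=\hbar P_\infty$ and
  $Q_n=\hbar(1+\hbar^{\alpha_{n-1}})P_{n-2}$ for $n\ge2$. These two
  series agree in degrees up to $2\alpha_{n-1}$, and $\Gamma/\stab(n)$
  has nilpotency class $\alpha_n$.

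  The sum $\ell_1+\dots+\ell_N$ lies between two positive constant
  multiples of $N^\delta$, where $\delta=\log3/\log(1+\sqrt2)$. Hence
  $\Lie(\Gamma)$ has Gelfand-Kirillov dimension $\delta$, and $\Gamma$
  has unbounded width.
\end{cor}
\begin{proof}
  To $t$, $X(c)$ and $X(u)$ attach respectively the empty word, $X\bo$
  and $X\bt$, followed by infinitely many zeros. Every finitely
  supported sequence $(e_i)$ in $\{0,1,2\}$ arises exactly once, and
  the corresponding basis element has degree $1+\sum e_i\alpha_i$. It
  survives modulo $\stab(n)$ exactly when $e_{n-1}\le1$ and $e_i=0$
  for all $i\ge n$. This gives both products, and the range in which
  they agree. The degree of $Q_n$ is $\alpha_n$ by~\eqref{eq:pell}.

  If $\alpha_n\le N<\alpha_{n+1}$ with $n\ge2$, then the basis
  elements of degree at most $N$ include those counted by $Q_n$, and
  their sequences are supported in $\{1,\dots,n\}$. So
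  \[2\cdot3^{n-2}\le\ell_1+\dots+\ell_N\le3^n+1.\]
  As $\alpha_n/(1+\sqrt2)^n$ has a positive limit, the estimate
  follows. The Gelfand-Kirillov dimension is by definition
  $\limsup\log(\ell_1+\dots+\ell_N)/\log N$, and the $\ell_d$ are
  unbounded because $\delta>1$.
\end{proof}

The finer statements of~\cite[Corollary~3.9]{B05} can be read from the
same product.

\begin{cor}\label{cor:coeff}
  For $n\ge1$, the largest coefficient of $Q_{2n+1}$ is $2^n$, and it
  occurs in degree $\frac12(\alpha_{2n+1}+1)$. The coefficients of
  $Q_\infty$ equal to $1$ are those in degrees $\beta_n+1$, for
  $n\ge0$. For $n\ge4$ we have
  \[Q_n=(1+\hbar^{\alpha_n-\alpha_{n-1}})Q_{n-1}
    +\hbar^{\alpha_{n-1}}
    (\hbar^{-\alpha_{n-3}}+1+\hbar^{\alpha_{n-3}})Q_{n-2}.\]
\end{cor}
\begin{proof}
  Write $P_\infty=\sum r(k)\hbar^k$, so $r(0)=r(1)=1$. The polynomial
  $P_j$ is palindromic, and agrees with $P_\infty$ in degrees less
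  than $\alpha_{j+1}$. Expanding
  $P_{j+1}=(1+\hbar^{\alpha_{j+1}}+\hbar^{2\alpha_{j+1}})P_j$, for
  $j\ge1$, therefore gives $r$ on the interval
  $[\alpha_{j+1},\alpha_{j+2})$:
  \begin{align*}
    r(\alpha_{j+1}+k)=r(2\alpha_{j+1}+k)&=r(k)+r(\alpha_j-1-k)
      &&\text{for }0\le k<\alpha_j,\\
    r(\alpha_{j+1}+k)&=r(k)&&\text{for }\alpha_j\le k<\alpha_{j+1}.
  \end{align*}
  By induction, $r\ge1$ everywhere, and the only point of
  $[\alpha_j,\alpha_{j+1})$ where $r=1$ is $\beta_j$. Also by
  induction, $r\le2^n$ on $[0,\alpha_{2n+2})$, and this bounds the
  coefficients of $Q_{2n+1}$. For $k_n=\frac12(\alpha_{2n+1}-1)$ we
  have $k_n=\alpha_{2n}+k_{n-1}$, so the first line with $j=2n-1$
  gives $r(k_n)=2r(k_{n-1})=2^n$. Since $k_n+1\le2\alpha_{2n}$, this
  is a coefficient of $Q_{2n+1}$.

  Finally put $p=\hbar^{\alpha_{n-3}}$ and $q=\hbar^{\alpha_{n-2}}$.
  After division by $\hbar P_{n-3}$, the recurrence becomes the
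  identity $(1+q+q^2)(1+pq^2)=(1+pq^3)(1+q)+q^2(1+p)$.
\end{proof}

Two misprints in the arXiv version of~\cite{B05} are corrected above.
The recurrence is printed there for $n\ge3$, with $\alpha_{n-2}$ in
place of $\alpha_{n-3}$. The corollary on Gelfand-Kirillov dimension
has $\delta-1$, while the abstract has the correct value $\delta$.

\end{document}
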